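\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ind}{\mathrm{I}}
\newcommand{\bd}{\mathrm{B}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\tuple}[1]{\langle#1\rangle}
\newcommand{\defm}[1]{\emph{#1}}
\renewcommand{\exp}{\mathrm{exp}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{rmk}{Remark}

\title{Minimal degrees and definability without $\Sigma^0_2$-induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chong and Wong proved that when $\Sigma^0_2$-induction fails, a definable set of minimal degree that preserves $\Sigma^0_2$-bounding must be low. They asked whether such a set exists. We show that (i) every model of $\Sigma_1$-induction has a low set of minimal degree, and every regular degree above $\emptyset'$ is the jump of a minimal degree; (ii) over $\Sigma_1$-bounding and $\exp$, the existence of a definable set of minimal degree preserving $\Sigma^0_1$-bounding is equivalent to $\Sigma_1$-induction; and (iii) the Chong--Wong definability theorem extends to a classification of all definable regular sets, with no preservation hypothesis.
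\end{abstract}

\maketitle

\section{Introduction}

A construction in recursion theory can be measured by the complexity of the set it produces, and by the induction needed to verify it. For minimal Turing degrees over the standard model, the first measure is well understood:
\begin{enumerate}
\item A minimal degree exists below $\emptyset''$ (Spector \cite{Spector});
\item A minimal degree exists below $\emptyset'$ (Sacks \cite{Sacks});
\item Every degree above $\emptyset'$ is the jump of a minimal degree (Cooper \cite{Cooper}).
\end{enumerate}
The second measure has been harder to determine. Sacks's argument can be carried out with $\Sigma_2$-induction ($\ind\Sigma_2$). It nests one tree inside another for each Turing functional, and induction is used to see that the nested trees settle down. Many finite injury theorems need only $\ind\Sigma_1$ (see Mytilinaios \cite{Myt} and the survey \cite{CLY}). To our knowledge, however, (1)--(3) have not been proved even from $\Sigma_2$-bounding ($\bd\Sigma_2$). There is a parallel difficulty in $\alpha$-recursion theory, where Shore \cite{Shore} obtained a minimal $\alpha$-degree for $\Sigma_2$-admissible $\alpha$.

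The closest earlier work is that of Chong and Wong \cite{CW}. Their main theorem \cite[Theorem 4.2]{CW} says that if
\[
(M,A,B)\models\bd\Sigma^0_{n+1}+\exp+\neg\ind\Sigma_{n+1}(A)
\]
and $B$ is arithmetically definable in $(M,A)$, then $B$ is $\Delta^0_{n+1}(A)$. They deduce that in a model of $\bd\Sigma_2+\neg\ind\Sigma_2$, a definable set of minimal degree preserving $\bd\Sigma^0_2$ is low \cite[Corollary 5.2]{CW}. Whether any definable set of minimal degree exists there is left open, and \cite[Question 6.4]{CW} asks for a low one. We answer this question positively, under the weaker assumption $\ind\Sigma_1$, and we remove the preservation hypothesis on $B$ from the analysis.

Section~\ref{s:prelim} fixes our conventions. In Section~\ref{s:min} we construct, over any $(M,A)\models\ind\Sigma^0_1$, an $A'$-computable perfect tree whose regular paths $G$ are all minimal covers of $A$, preserve $\ind\Sigma^0_1$, and satisfy $(A\oplus G)'\equiv_T G\oplus A'$ (Theorem~\ref{main}). Thus (1)--(3) hold in every model of $\ind\Sigma_1$, with (3) read for regular degrees. In Section~\ref{s:def} we show that over a model of $\bd\Sigma^0_{n+1}+\exp+\neg\ind\Sigma^0_{n+1}$, the definable regular sets are, modulo $A^{(n)}$, exactly those that come from definable subsets of a cut (Theorem~\ref{classify}). The theorem of Chong and Wong is the case in which the subset is coded. In Section~\ref{s:app} we combine the two results. We show that $\ind\Sigma_1$ is the exact amount of induction required, and we determine the jumps of the definable minimal degrees that preserve $\ind\Sigma^0_1$ when $\bd\Sigma_2$ holds and $\ind\Sigma_2$ fails. Section~\ref{s:concl} records what remains open.

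\section{Preliminaries}\label{s:prelim}

\subsection{Notation and recursion-theoretic notions}

Throughout, $M$ is a model of $\ind\Delta_0+\exp$, of any cardinality. A \defm{set} is an arbitrary subset of $M$. We write $(M,A)\models\ind\Sigma^0_n$ or $\bd\Sigma^0_n$ if the scheme holds for $\Sigma^0_n(A)$ formulas; bounding is understood to include $\ind\Delta^0_0$. Number parameters are always allowed, and \defm{definable} means arithmetically definable in $(M,A)$.

A \defm{string} is an $M$-finite binary sequence. We write $|\sigma|$ for the length of $\sigma$, and $\subseteq$ for the initial segment relation. A set $B$ is \defm{regular} if $B\res m$ is a string for every $m\in M$.

For regular sets, $B\le_T C$ means that the map $m\mapsto B\res m$ has a $\Sigma^0_1(C)$ graph. This relation is transitive. If $(M,C)\models\bd\Sigma^0_1$, then the sets $B\le_T C$ are exactly the $\Delta^0_1(C)$ sets, so our notion agrees with that of \cite{CW}. (See \cite{LPS} for a comparison of the possible notions at other oracles.)

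\begin{definition}
Let $(M,A\oplus G)\models\bd\Sigma^0_1$.
\begin{enumerate}
\item[(i)] $G$ is a \defm{minimal cover} of $A$ if $G\not\le_T A$ and every $Y\le_T A\oplus G$ satisfies $Y\le_T A$ or $G\le_T A\oplus Y$. For $A=\emptyset$ this says that $G$ has \defm{minimal degree}.
\item[(ii)] $G$ is \defm{low} over $A$ if $(M,A\oplus G)\models\ind\Sigma^0_1$ and $(A\oplus G)'\le_T A'$.
\end{enumerate}
\end{definition}

We use the following standard facts (see \cite{HP,CLY}).
\begin{itemize}
\item For regular $A$, we have $(M,A)\models\ind\Sigma^0_1$ if and only if $A'$ is regular.
\item Under $\ind\Sigma^0_1$, a bounded nondecreasing $A$-computable function on $M$ is eventually constant. In particular, an $A$-computable set $E$ is bounded if $|E\cap[0,s]|$ has a bound independent of $s$.
\item If $n\ge1$ and $(M,A)\models\ind\Sigma^0_n$, then $A^{(n)}$ is regular and $\Sigma^0_{n+1}(A)=\Sigma^0_1(A^{(n)})$. Hence $(M,A)$ satisfies $\bd\Sigma^0_{n+1}$ or $\ind\Sigma^0_{n+1}$ just in case $(M,A^{(n)})$ satisfies $\bd\Sigma^0_1$ or $\ind\Sigma^0_1$, respectively.
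\end{itemize}

Fix $A$ with $(M,A)\models\ind\Sigma^0_1$. Given a string $\sigma$, run the $e$th machine for $|\sigma|$ steps with oracle $A\oplus\sigma$, treating a query beyond $\sigma$ as divergence. Let $\Phi_e^\sigma$ be the longest string $\rho$ with $|\rho|\le|\sigma|$ such that the output on each input $x<|\rho|$ is $\rho(x)$. Let $U_e$ be the set of $\sigma$ for which the run on input $e$ halts. These objects are uniformly $A$-computable, $\Phi_e^\sigma$ is monotone in $\sigma$, and $U_e$ is closed under extension. For regular $G$,
\[
(A\oplus G)'=\{e:\exists m\ G\res m\in U_e\}.
\]
If $(M,A\oplus G)\models\bd\Sigma^0_1$, then every $Y\le_T A\oplus G$ equals $\bigcup_m\Phi_e^{G\res m}$ for some $e\in M$. Strings $\sigma,\tau$ are \defm{$e$-split} if $\Phi_e^\sigma$ and $\Phi_e^\tau$ are incomparable.

The next observation is familiar from splitting arguments.

\begin{lemma}\label{select}
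Let $E_1,\dots,E_k$ be an $M$-finite sequence of sets, each consisting of at least $k$ pairwise incomparable strings. Then there are pairwise incomparable $\rho_1\in E_1,\dots,\rho_k\in E_k$.
\end{lemma}

\begin{proof}
Take a longest string $\rho$ in $\bigcup_jE_j$, say $\rho\in E_i$, and put $\rho_i=\rho$. A member of another $E_j$ that is comparable with $\rho$ is an initial segment of $\rho$, so there is at most one. Remove it, and repeat with the remaining $k-1$ sets.
\end{proof}

\subsection{Cuts and codes}

Let $I$ be a proper cut of $M$. A set $Z\subseteq I$ is \defm{coded on $I$} if $Z=I\cap\hat Z$ for some $M$-finite $\hat Z$. It is \defm{$I$-regular} if $Z\res i$ is a string for every $i\in I$. The following two results are needed only in Sections~\ref{s:def} and~\ref{s:app}.

\begin{proposition}[{Chong and Mourad \cite[Proposition 4]{CM}}]\label{CM}
Let $(M,C)\models\bd\Sigma^0_1+\exp$, and let $I$ be a proper cut. If $Z\subseteq I$ and both $Z$ and $I\setminus Z$ are $\Sigma^0_1(C)$, then $Z$ is coded on $I$.
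\end{proposition}

\begin{proposition}[{see \cite[Lemma 9]{KY} and \cite[proof of Theorem 2.1]{FKWY}}]\label{cut}
If $(M,C)\models\bd\Sigma^0_1+\exp+\neg\ind\Sigma^0_1$, then there are a proper cut $I$ closed under exponentiation and a strictly increasing cofinal $g\colon I\to M$ with $\Sigma^0_1(C)$ graph.
\end{proposition}

\section{Minimal covers over $\RCA$}\label{s:min}

\begin{theorem}\label{main}
Let $(M,A)\models\ind\Sigma^0_1$. There is a map $F$ from strings to strings, with $\Sigma^0_1(A')$ graph, that preserves proper extension and incomparability and has the following property. For every regular $Z\subseteq M$, the set $G=G_Z=\bigcup_\ell F(Z\res\ell)$ satisfies:
\begin{enumerate}
\item[(i)] $(M,A\oplus G)\models\ind\Sigma^0_1$;
\item[(ii)] $(A\oplus G)'\equiv_T G\oplus A'\equiv_T Z\oplus A'$;
\item[(iii)] $G$ is a minimal cover of $A$.
\end{enumerate}
\end{theorem}

We build a single finite tree in stages. When many children of a node have many $e$-split extensions, we prune the tree so that the children become pairwise $e$-split. Discarded paths never return, so a reduction based on these splittings is never injured.

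The difficulty is the other outcome. Pruning for one functional may erase a value of another, and the second functional could then produce infinitely many incompatible values while showing only a few at any time. We therefore forbid a pruning that would erase the last witness to a value which an ancestor is keeping track of. The number of children of a node affected by this rule has a bound known in advance, so we give each node more children than that and work above the others. No requirement has to guess the outcome of another, and the injury is computably bounded.

Wide branching combined with the pigeonhole principle is a feature of the bushy tree method of Kumabe and Lewis \cite{KL}. Shrinking effectively closed classes were used for minimal degrees by Groszek and Slaman \cite{GS}, and we control the jump as in the low basis theorem \cite{JS}. The new ingredient is the rule protecting last witnesses, together with the count in Lemma~\ref{branch}.

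\subsection{Configurations}

By recursion on $\ell$, define
\[
b_\ell=\sum_{j<\ell}(j+1)N(j,0),\qquad N(\ell,d)=(\ell+2)^{\ell+1-d}(b_\ell+2)\quad(d\le\ell+1).
\]
Then $N(\ell,d)$ decreases with $d$, we have $N(\ell,\ell+1)=b_\ell+2$, and
\begin{equation}\label{count}
N(\ell,d)\ge(\ell+1)N(\ell,d+1)+b_\ell+2\qquad(d\le\ell).
\end{equation}

Let $T$ be an $M$-finite set of strings containing the empty string. We view $T$ as a tree under $\subseteq$, and call its members \defm{nodes}. The \defm{depth} of a node is the number of its proper initial segments in $T$. Root, parent, child and leaf also refer to this tree, so a child may be much longer than its parent.

A \defm{configuration} is such a tree together with a \defm{state} $D(v)\subseteq\{0,\dots,\ell\}$ for each non-leaf $v$, where $\ell$ is the depth of $v$, such that
\begin{itemize}
\item $v$ has exactly $N(\ell,|D(v)|)$ children, and
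\item for each $e\in D(v)$, the children of $v$ are pairwise $e$-split.
\end{itemize}
For a node $u$, put
\[
V_e(u)=\{\rho:\rho\subseteq\Phi_e^\tau\text{ for some leaf }\tau\supseteq u\}.
\]
The maximal elements of $V_e(u)$ are pairwise incomparable, and each equals $\Phi_e^\tau$ for some leaf $\tau\supseteq u$.

\begin{definition}\label{status}
Fix a configuration. In (a) and (b), $v$ is a non-leaf of depth $\ell$.
\begin{enumerate}
\item[(a)] A child $u$ of $v$ \defm{watches} $e$ if $e\le\ell$ and $e\notin D(v)$. It is \defm{$e$-wide} if it watches $e$ and $V_e(u)$ has at least $N(\ell,|D(v)|+1)$ maximal elements. It is \defm{wide} if it is $e$-wide for some $e$. The root watches nothing and is not wide.
\item[(b)] The node $v$ is \defm{ripe} if one of the following holds.
\begin{enumerate}
\item[(R1)] For some $e\le\ell$ outside $D(v)$, at least $N(\ell,|D(v)|+1)$ children of $v$ are $e$-wide.
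\item[(R2)] Some leaf extending $v$ is in $U_\ell$, but some child of $v$ is not.
\end{enumerate}
Leaves are not ripe.
\item[(c)] A node is \defm{frozen} if it is wide or ripe. A node $w$ is \defm{open} if no node $u\subseteq w$ is frozen.
\item[(d)] A node $w$ is \defm{guarded} if there are a node $u\subsetneq w$, an index $e$ watched by $u$, and a maximal element $\rho$ of $V_e(u)$, such that every leaf $\tau\supseteq u$ with $\Phi_e^\tau=\rho$ extends $w$.
\item[(e)] A node $w$ is \defm{prunable} if it is ripe, it is not guarded, and no node $u\subsetneq w$ is frozen.
\end{enumerate}
\end{definition}

\subsection{The construction}

Let $T_0$ consist of the empty string. Stage $s+1$ turns $T_s$ into $T_{s+1}$ as follows, always making the least available choices.

\emph{Pruning.} Suppose $T_s$ has a prunable node. Choose one, say $v$ of depth $\ell$.
\begin{itemize}
\item Suppose (R1) holds, with index $e$. Put $k=N(\ell,|D(v)|+1)$ and choose distinct $e$-wide children $u_1,\dots,u_k$ of $v$. By Lemma~\ref{select}, choose pairwise $e$-split leaves $\tau_i\supseteq u_i$. Delete all nodes properly extending $v$, make $\tau_10,\dots,\tau_k0$ the children of $v$, and add $e$ to $D(v)$.
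\item Otherwise (R2) holds. Choose a leaf $\tau\supseteq v$ in $U_\ell$. Delete all nodes properly extending $v$, make $N(\ell,0)$ pairwise incomparable proper extensions of $\tau$ the children of $v$, and reset $D(v)$ to $\emptyset$.
\end{itemize}

\emph{Growth.} Suppose $T_s$ has no prunable node. Give each open leaf, say of depth $\ell$, the state $\emptyset$ and $N(\ell,0)$ pairwise incomparable proper extensions as children.

In an (R1) pruning the new children extend distinct old ones, so they remain split for all indices in the old state. Thus every $T_s$ is a configuration. The construction is primitive recursive in $A$, so it is defined at all stages of $M$.

Each new node properly extends a leaf of the preceding tree, and induction on $t$ gives:
\begin{equation}\label{shrink}
\text{if $s\le t$, then every leaf of $T_t$ extends a leaf of $T_s$.}
\end{equation}
Consequently a deleted string is never added again. While a node remains in the tree, its ancestors, its depth and the state of its parent do not change.

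\subsection{The limit tree}

Call a stage an \defm{$\ell$-event} if at that stage some node of depth at most $\ell$ is added, is deleted, is pruned, or changes between frozen and not frozen.

\begin{lemma}\label{settle}
For each $\ell$, the $\ell$-events are bounded in $M$. The growth stages are unbounded.
\end{lemma}

\begin{proof}
Let $v$ have depth $j$. After an (R2) pruning at $v$, all children of $v$ are in $U_j$. Later children extend these, so $v$ has at most one (R2) pruning. Each (R1) pruning enlarges $D(v)$, so there are at most $j+1$ of them before the (R2) pruning and at most $j+1$ after it. Hence $v$ is pruned at most $2j+3$ times, and receives a set of children at most $2j+4$ times. Put
\[
c_0=1,\qquad c_{j+1}=(2j+4)N(j,0)\,c_j.
\]
For fixed $s$, induction on $j$ shows that at most $c_j$ nodes of depth $j$ appear by stage $s$.

While $v$ is in the tree, whether it is frozen depends only on the nodes extending $v$ and their states. While $v$ is frozen, no leaf extending it is open and no node properly extending it is prunable. So $v$ can cease to be frozen only by being pruned, and it changes between frozen and not frozen at most $4j+7$ times.

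The number of $\ell$-events up to stage $s$ therefore has a bound independent of $s$. The set of $\ell$-events is $A$-computable, so it is bounded by $\ind\Sigma^0_1$.

Pruning does not increase the greatest depth of a node. If there were no growth after stage $s$, and $h$ is the greatest depth in $T_s$, then every later stage would be an $h$-event. This is impossible.
\end{proof}

\begin{lemma}\label{branch}
If $s+1$ is a growth stage, then in $T_s$ the root is open and every open non-leaf has at least two open children.
\end{lemma}

\begin{proof}
No node of $T_s$ is prunable. The root is neither wide nor guarded, and would be prunable if it were ripe. So it is open.

Let $v$ be an open non-leaf of depth $\ell$, and put $d=|D(v)|$. If $d=\ell+1$, then no child of $v$ is wide. If $d\le\ell$, then at most $(\ell+1)N(\ell,d+1)$ children are wide, because (R1) fails at $v$.

A guarded child of $v$ is guarded through a triple $(u,e,\rho)$ as in Definition~\ref{status}(d), with $u\subseteq v$. Each triple guards at most one child, since some leaf $\tau\supseteq u$ has $\Phi_e^\tau=\rho$ and a leaf extends at most one child of $v$. The node $u$ has depth $j+1$ for some $j<\ell$, and it watches at most $j+1$ indices. As $v$ is open, $u$ is not wide, so for each such index there are fewer than $N(j,0)$ choices of $\rho$. Hence at most $b_\ell$ children of $v$ are guarded.

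By \eqref{count}, or by $N(\ell,\ell+1)=b_\ell+2$ if $d=\ell+1$, at least two children of $v$ are neither wide nor guarded. Such a child would be prunable if it were ripe. So it is open.
\end{proof}

Let $s(\ell)$ be the least $s$ such that no $\ell$-event occurs after stage $s$. The function $\ell\mapsto s(\ell)$ is total, nondecreasing and computable from $A'$. Let $S$ be the set of strings that are open nodes of $T_s$ for all large $s$. The members of $S$ of depth at most $\ell$ are exactly the open nodes of $T_{s(\ell)}$ of depth at most $\ell$.

By Lemmas~\ref{settle} and~\ref{branch}, the root is in $S$. Let $v\in S$ have depth $\ell$, and take a growth stage $s+1>s(\ell+1)$. Then $v$ is not a leaf of $T_s$, since otherwise $s+1$ would be an $(\ell+1)$-event. By Lemma~\ref{branch}, $v$ has at least two children in $S$. From now on, $D(v)$ for $v\in S$ denotes its final state, which is its state in $T_{s(\ell+1)}$.

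Let $F$ send the empty string to the root, and let $F(\eta0)$ and $F(\eta1)$ be the lexicographically first and second children of $F(\eta)$ in $S$. This is a finite recursion inside $T_{s(|\eta|)}$. So $F$ is total and has a $\Sigma^0_1(A')$ graph. It preserves proper extension and incomparability, and $|F(\eta)|\ge|\eta|$.

\subsection{Proof of Theorem~\ref{main}}

Fix a regular $Z$, and write $v_\ell=F(Z\res\ell)$ and $G=\bigcup_\ell v_\ell$. Then $G$ is regular, $G\le_T Z\oplus A'$, and $Z\le_T G\oplus A'$.

\medskip
\noindent\textbf{Claim 1.} For each $e$, we have $e\in(A\oplus G)'$ if and only if $v_{e+1}\in U_e$.

One direction is immediate. For the other, suppose $v_k\in U_e$ with $k>e$. In $T_{s(k)}$, any leaf extending $v_k$ is in $U_e$, and $v_e$ is not ripe. Since (R2) fails at $v_e$, its child $v_{e+1}$ is in $U_e$. This proves the claim.

\medskip
By Claim 1, $(A\oplus G)'\res m$ can be computed from $A$ and the $M$-finite objects $T_{s(m)}$ and $Z\res m$. Hence $(A\oplus G)'$ is regular, which gives (i). Moreover,
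\[
(A\oplus G)'\le_T Z\oplus A'\le_T G\oplus A'\le_T(A\oplus G)',
\]
which gives (ii).

\medskip
\noindent\textbf{Claim 2.} $G\not\le_T A$.

Otherwise there is an index $e$ for a machine which, with oracle $A\oplus H$, searches for a difference between $H$ and $G$ and halts on finding one. Obtain $Z^*$ from $Z$ by changing the bit at $e+1$, and let $H=G_{Z^*}$. Then $H\ne G$, so $e\in(A\oplus H)'$ while $e\notin(A\oplus G)'$. But $F(Z^*\res(e+1))=v_{e+1}$. This contradicts Claim 1, applied to both $Z$ and $Z^*$.

\medskip
Now let $Y\le_T A\oplus G$. By (i), there is an $e$ with $Y=\bigcup_\ell\Phi_e^{v_\ell}$. The next two claims prove (iii).

\medskip
\noindent\textbf{Claim 3.} If $e\in D(v_\ell)$ for all $\ell\ge e$, then $G\le_T A\oplus Y$.

Call a string $\tau\supseteq v_e$ \defm{certified} if $\Phi_e^\tau\subseteq Y$ and there is an $s$ such that $v_e,\tau\in T_s$ and every $u\in T_s$ with $v_e\subseteq u\subsetneq\tau$ has $e$ in its state in $T_s$. This is a $\Sigma^0_1(A\oplus Y)$ condition with parameter $v_e$. Every $v_\ell$ with $\ell\ge e$ is certified, with $s=s(\ell)$. So it suffices to show that each certified $\tau$ is an initial segment of $G$.

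Let $s$ witness that $\tau$ is certified. Choose $\ell$ greater than the length of every node of $T_s$, and choose $t\ge s$ with $v_\ell\in T_t$. By \eqref{shrink}, a leaf of $T_t$ extending $v_\ell$ also extends a leaf $\lambda$ of $T_s$. By the choice of $\ell$, we have $\lambda\subseteq v_\ell\subseteq G$. Since $v_e\in T_s$ is an initial segment of $G$, also $v_e\subseteq\lambda$.

If $\tau\not\subseteq\lambda$, then $\tau$ and $\lambda$ extend distinct children of some $u\in T_s$ with $v_e\subseteq u\subsetneq\tau$. These children are $e$-split. That is impossible, because $\Phi_e^\tau$ and $\Phi_e^\lambda$ are both initial segments of $Y$. Thus $\tau\subseteq G$.

\medskip
\noindent\textbf{Claim 4.} If $e\notin D(v_\ell)$ for some $\ell\ge e$, then $Y\le_T A$.

Put $u=v_{\ell+1}$. For $s\ge s(\ell+1)$, the node $u$ watches $e$ and is not wide in $T_s$. Let $V^s$ be the set $V_e(u)$ as computed in $T_s$.

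We first show that $V^s\subseteq V^{s+1}$. At a growth stage this follows from monotonicity. Suppose that stage $s+1$ prunes $w$. Then $w$ has depth greater than $\ell+1$. If $w$ is incomparable with $u$, nothing above $u$ changes. Otherwise $w\supsetneq u$. As $w$ is not guarded, every maximal element of $V^s$ equals $\Phi_e^\tau$ for some leaf $\tau\supseteq u$ that does not extend $w$. This leaf survives in $T_{s+1}$, so again $V^s\subseteq V^{s+1}$.

The number of maximal elements of $V^s$ is therefore nondecreasing in $s$. It is less than $N(\ell,0)$ because $u$ is not wide. By $\ind\Sigma^0_1$ it is constant from some stage $s_1$ on. Thus for $s\ge s_1$, each maximal element of $V^{s_1}$ has exactly one maximal extension in $V^s$, and all maximal elements of $V^s$ arise in this way.

Let $V=\bigcup_{s\ge s_1}V^s$, a $\Sigma^0_1(A)$ set. Every initial segment of $Y$ is in $V$, since each $v_k$ is in $T_s$ for all large $s$. An initial segment of $Y$ longer than all strings in $V^{s_1}$ must then extend a maximal element $\rho$ of $V^{s_1}$. The members of $V$ extending $\rho$ are pairwise comparable. Hence they are exactly the initial segments of $Y$ extending $\rho$, and $Y\le_T A$.

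This completes the proof of Theorem~\ref{main}.\qed

\begin{rmk}
No induction involving $Z$ was used beyond its regularity. In particular, Claim 4 applies to any $\ell\ge e$ with $e\notin D(v_\ell)$, so the least such $\ell$ is not needed.
\end{rmk}

\section{Definable regular sets}\label{s:def}

The proof of \cite[Theorem 4.2]{CW} passes to a countable model and applies the isomorphism theorem of Fiori-Carones, Ko\l odziejczyk, Wong and Yokoyama \cite{FKWY}. We take from the proof of the latter the idea of coding, on a cut, the bounded facts about a tuple. Used directly in an induction on formulas, this idea gives more information.

For the first lemma, let $(M,A)\models\bd\Sigma^0_1+\exp+\neg\ind\Sigma^0_1$, and let $I$ and $g$ be as in Proposition~\ref{cut}. We use bijective codings of pairs and strings such that $i,j\le\tuple{i,j}$ and $|\sigma|\le\sigma$. The cut $I$ is closed under pairing and contains every string whose length is in $I$.

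Call $R\subseteq M^k\times I$ \defm{decidable} if both $R$ and $(M^k\times I)\setminus R$ are $\Sigma^0_1(A)$, and put $R_{\bar x}=\{i\in I:R(\bar x,i)\}$. By $\bd\Sigma^0_1+\exp$, the map $(\bar x,j)\mapsto R_{\bar x}\res j$ on $M^k\times I$ takes strings as values and has a $\Sigma^0_1(A)$ graph. We also have the following compactness property.
\begin{itemize}
\item[$(*)$] If $E$ is $M$-finite and $R_{\bar y}\ne R_{\bar x}$ for all $\bar y\in E$, then there is a $j\in I$ with $R_{\bar y}\res j\ne R_{\bar x}\res j$ for all $\bar y\in E$.
\end{itemize}
Indeed, $\bd\Sigma^0_1$ gives a $t$ such that each $R_{\bar y}$ differs from $R_{\bar x}$ at some $i$ with $g(i)<t$. Any $j\in I$ with $g(j)\ge t$ will do.

\begin{lemma}\label{trace}
For every arithmetical formula $\theta(\bar x)$ over $(M,A)$ there is a decidable $R$ such that $R_{\bar x}=R_{\bar y}$ implies $(M,A)\models\theta(\bar x)\leftrightarrow\theta(\bar y)$.
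\end{lemma}

\begin{proof}
We use external induction on $\theta$. For atomic $\theta$, let $R(\bar x,i)$ hold if $\theta(\bar x)$ does. For a negation keep the same relation, and for a conjunction interleave the two relations.

Let $\theta(\bar x)$ be $\exists z\,\psi(\bar x,z)$, and let $Q$ work for $\psi$. For $\tuple{i,\sigma}\in I$, define
\[
R(\bar x,\tuple{i,\sigma})\quad\Leftrightarrow\quad\exists z\le g(i)\ \bigl(Q_{\bar x,z}\res|\sigma|=\sigma\bigr).
\]
This is decidable by $\bd\Sigma^0_1$. Suppose that $R_{\bar x}=R_{\bar y}$ and that $\psi(\bar x,z)$ holds. Choose $i\in I$ with $z\le g(i)$. For each $j\in I$, the pair $\tuple{i,Q_{\bar x,z}\res j}$ is in $R_{\bar x}$, and hence in $R_{\bar y}$. So some $z'\le g(i)$ has $Q_{\bar y,z'}\res j=Q_{\bar x,z}\res j$. By $(*)$, a single $z'\le g(i)$ has $Q_{\bar y,z'}=Q_{\bar x,z}$. Then $\psi(\bar y,z')$ holds. The converse is symmetric.
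\end{proof}

For $Z\subseteq I$, write $g[Z]=\{g(i):i\in Z\}$. This set is regular whenever $Z$ is $I$-regular.

\begin{theorem}\label{classify}
Let $n\in\omega$ and $(M,A)\models\bd\Sigma^0_{n+1}+\exp+\neg\ind\Sigma^0_{n+1}$. Let $I$ and $g$ be as in Proposition~\ref{cut} for $C=A^{(n)}$. A regular set $B$ is definable if and only if
\[
A^{(n)}\oplus B\equiv_T A^{(n)}\oplus g[Z]
\]
for some definable $I$-regular $Z\subseteq I$. For any such $Z$, the following are equivalent:
\begin{enumerate}
\item[(i)] $B$ is $\Delta^0_{n+1}(A)$;
\item[(ii)] $(M,A^{(n)}\oplus B)\models\bd\Sigma^0_1$;
\item[(iii)] $Z$ is coded on $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $A$ by $A^{(n)}$, we may assume $n=0$. If the displayed equivalence holds with $Z$ definable, then $B$ is definable.

Conversely, let $B$ be definable and regular. Apply Lemma~\ref{trace} to the formula ``$k\in I$ and $\beta=B\res g(k)$'' in the variables $k,\beta$. With the resulting $R$, put
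\[
Z=\{\tuple{k,\sigma}\in I: R_{k,\,B\res g(k)}\res|\sigma|=\sigma\}.
\]
Then $Z$ is definable. For $m\in I$, the string $Z\res m$ is obtained from $m$ and $B\res g(m)$ by a $\Sigma^0_1(A)$ function. So $Z$ is $I$-regular and $g[Z]\le_T A\oplus B$.

For $k\in I$, we claim that $\beta=B\res g(k)$ if and only if
\begin{quote}
there is a $\sigma$ with $\tuple{k,\sigma}\in Z$ such that $\beta$ is the unique string of length $g(k)$ with $R_{k,\beta}\res|\sigma|=\sigma$.
\end{quote}
If the condition holds, uniqueness gives $\beta=B\res g(k)$. If $\beta=B\res g(k)$, then by the choice of $R$ we have $R_{k,\beta'}\ne R_{k,\beta}$ for every other string $\beta'$ of length $g(k)$, and $(*)$ supplies $\sigma$. The clause $\tuple{k,\sigma}\in Z$ is $\Sigma^0_1(A\oplus g[Z])$. The rest of the condition is $\Sigma^0_1(A)$, by $\bd\Sigma^0_1$ for $A$ alone. Hence $B\le_T A\oplus g[Z]$.

Finally, let $Z$ be any set as in the statement. Clearly (i) implies (ii). Both $Z$ and $I\setminus Z$ are $\Sigma^0_1(A\oplus B)$, so (ii) implies (iii) by Proposition~\ref{CM}. If (iii) holds, then $g[Z]\le_T A$, so $B\le_T A$.
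\end{proof}

\begin{rmk}
If $(M,A\oplus B)\models\bd\Sigma^0_{n+1}$, then $B$ is regular and (ii) holds. Thus Theorem~\ref{classify} contains \cite[Theorem 4.2]{CW}.
\end{rmk}

\section{Applications to definable minimal degrees}\label{s:app}

The first corollary, with $A=\emptyset$, answers \cite[Question 6.4]{CW}.

\begin{corollary}\label{low}
If $(M,A)\models\ind\Sigma^0_1$, then $A$ has a $\Delta^0_2(A)$ minimal cover $G$ that is low over $A$. Each of the schemes $\ind\Sigma^0_n$ and $\bd\Sigma^0_n$ that holds in $(M,A)$ also holds in $(M,A\oplus G)$.
\end{corollary}

\begin{proof}
Take $Z=\emptyset$ in Theorem~\ref{main}. Then $(M,A\oplus G)\models\ind\Sigma^0_1$, and
\[
\Sigma^0_2(A\oplus G)=\Sigma^0_1((A\oplus G)')=\Sigma^0_1(A')=\Sigma^0_2(A).
\]
So the two structures have the same $\Sigma^0_n$ relations for every $n\ge2$.
\end{proof}

The hypothesis of this corollary is optimal.

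\begin{corollary}\label{exact}
Let $(M,A)\models\bd\Sigma^0_1+\exp$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(M,A)\models\ind\Sigma^0_1$;
\item[(ii)] $A$ has a minimal cover that is low over $A$;
\item[(iii)] $A$ has a definable minimal cover $G$ with $(M,A\oplus G)\models\bd\Sigma^0_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Corollary~\ref{low} shows that (i) implies (ii), and (ii) clearly implies (iii). If (i) fails, then Theorem~\ref{classify} with $n=0$ shows that every definable $G$ with $(M,A\oplus G)\models\bd\Sigma^0_1$ is computable from $A$. So (iii) fails.
\end{proof}

Cooper's theorem takes the following form.

\begin{corollary}\label{inversion}
Let $(M,A)\models\ind\Sigma^0_1$. Up to $\equiv_T$, the jumps $(A\oplus G)'$ of the minimal covers $G$ of $A$ with $(M,A\oplus G)\models\ind\Sigma^0_1$ are exactly the regular sets $C\ge_T A'$. If $C$ is definable, then $G$ can be chosen definable.
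\end{corollary}

\begin{proof}
Every such jump is regular and computes $A'$. Conversely, take $Z=C$ in Theorem~\ref{main}.
\end{proof}

We can now complete the description begun in \cite[Corollary 5.2]{CW}.

\begin{corollary}\label{spectrum}
Let $(M,A)\models\bd\Sigma^0_2+\neg\ind\Sigma^0_2$, and let $I$ and $g$ be as in Proposition~\ref{cut} for $C=A'$. Let $\mathcal G$ be the family of definable minimal covers $G$ of $A$ with $(M,A\oplus G)\models\ind\Sigma^0_1$.
\begin{enumerate}
\item[(i)] Up to $\equiv_T$, the jumps $(A\oplus G)'$ for $G\in\mathcal G$ are exactly the sets $A'\oplus g[Z]$ with $Z\subseteq I$ definable and $I$-regular.
\item[(ii)] A set $G\in\mathcal G$ satisfies $(M,A\oplus G)\models\bd\Sigma^0_2$ if and only if it is low over $A$, and such sets exist.
\item[(iii)] Every $G\in\mathcal G$ is low over $A$ if and only if every definable $I$-regular subset of $I$ is coded on $I$.
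\end{enumerate}
\end{corollary}

\begin{proof}
For $G\in\mathcal G$, apply Theorem~\ref{classify} with $n=1$ to the definable regular set $B=(A\oplus G)'$. Together with Corollary~\ref{inversion}, this gives (i). Since $(M,A\oplus G)\models\bd\Sigma^0_2$ if and only if $(M,B)\models\bd\Sigma^0_1$, the same theorem gives the equivalence in (ii). Existence is Corollary~\ref{low}. Part (iii) follows from (i), since $g[Z]\le_T A'$ exactly when $Z$ is coded on $I$.
\end{proof}

Both alternatives in (iii) occur, already for $A=\emptyset$.

\begin{proposition}\label{examples}
There is a model of $\bd\Sigma_2+\neg\ind\Sigma_2$ in which every definable set of minimal degree preserving $\ind\Sigma^0_1$ is low. There is another in which some such set is not low.
\end{proposition}

\begin{proof}
Let $M^*\models\mathrm{PA}$, and let $a\in M^*$ be nonstandard. In $M^*$, let $f(x)$ be the least $y>2^x$ such that every machine $e\le x$ that halts on input $e$ does so within $y$ steps. Let $M$ be the initial segment determined by the elements $g(k)=f^k(a)$ for $k\in\omega$.

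Then $M$ is a $\Sigma_1$-elementary initial segment of $M^*$, and it is bounded by $f^a(a)$. A proper $\Sigma_1$-elementary initial segment of a model of $\mathrm{PA}$ satisfies $\bd\Sigma_2$ \cite{PK}. The graph of $f$ is $\Delta_2$ in $M$, so $g\colon\omega\to M$ is a cofinal $\Sigma_2$ function. Thus $\ind\Sigma_2$ fails in $M$, and we may take $I=\omega$. Every subset of $\omega$ is $I$-regular, and $M$ and $M^*$ code the same subsets of $\omega$.

If $M^*$ is $\aleph_1$-saturated, then all subsets of $\omega$ are coded. On the other hand, there is a countable Scott set omitting the standard halting set $K$ \cite{JS}, and every countable Scott set is the standard system of a nonstandard model of $\mathrm{PA}$ \cite{Scott}. For such an $M^*$, the set $K$ is not coded. It is definable in $M$ because $\omega$ is. Apply Corollary~\ref{spectrum}(iii) in each case.
\end{proof}

\begin{rmk}
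The second model shows that preservation of $\bd\Sigma^0_2$ cannot be weakened to preservation of $\ind\Sigma^0_1$ in \cite[Corollary 5.2]{CW}. In that model, $g[K]$ is regular and $\Sigma_2$ but not $\Delta_2$. So the assertion about arbitrary regular sets in the remark after \cite[Theorem 3.1]{CW} needs an additional hypothesis. By Theorem~\ref{classify}, it suffices that every definable $I$-regular set be coded on $I$.
\end{rmk}

\section{Concluding remarks and questions}\label{s:concl}

Corollary~\ref{exact} settles the arithmetical form of the minimal degree problem. We have not settled its counterpart in $\alpha$-recursion theory. A node in our construction is pruned only finitely often, and an (R1) pruning keeps extensions of only a fraction of its children. With infinitely many functionals at one node, nothing ensures that enough children survive a limit stage.

\begin{question}
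Can the protection of last witnesses be used to obtain a minimal $\alpha$-degree for $\alpha=\aleph_\omega^L$?
\end{question}

Yates \cite{Yates} showed that every nonzero recursively enumerable degree bounds a minimal degree. A node of our tree may be frozen and released several times, so simple permitting does not apply directly.

\begin{question}
Does $\ind\Sigma_1$ prove Yates's theorem?
\end{question}

A minimal degree gives an initial segment of the degrees with two elements.

\begin{question}
Which finite lattices are, provably in $\ind\Sigma_1$, initial segments of the degrees below $\emptyset'$?
\end{question}

\end{document}
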